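\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Landsberg's conjecture on varieties with many lines through a general point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$-dimensional projective varieties containing finitely many lines through a general point. Landsberg proved that there are at most $n!$ such lines and conjectured that only hypersurfaces of degree $n$ attain this bound. We prove that more than $\frac{n+1}{2}(n-1)!$ lines already force the variety to be a hypersurface of degree $n$, and that this threshold is optimal for every odd $n\ge3$. If the scheme of lines through a general point is reduced, we show that a variety of degree $D$ has at most $(n-1)!\,D/(D-n+1)$ lines through this point.
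\end{abstract}

\section{Introduction}

Let $X\subset\PP^N$ be an irreducible complex projective variety of dimension $n$, possibly singular. We call $X$ \emph{finitely ruled} if only finitely many lines of $X$ pass through a general point, and we denote their number by $\mu=\mu(X)$. Near a general point these lines form a $\mu$-web with rectilinear leaves. A line of the web is \emph{simple} if it is a reduced point of the scheme of lines through the given point. If $X$ is smooth, all lines of the web are simple.

A classical theorem says that a finitely ruled surface has $\mu\le2$, and that a doubly ruled surface is a quadric. In dimension $n$ the natural counterpart of the quadric is a smooth hypersurface of degree $n$ in $\PP^{n+1}$. Its lines through a general point are cut out by equations of degrees $1,2,\dots,n$, and there are $n!$ of them.

Mezzetti and Portelli \cite{MP} classified finitely ruled threefolds with generically reduced Fano scheme of lines and found that $\mu\le6$. In 2001 Landsberg \cite{Ll} proved that $\mu\le n!$ in every dimension. He predicted at the end of his paper that $\mu=n!$ occurs only for hypersurfaces of degree $n$; we refer to this statement as Landsberg's conjecture. He also expected the bound not to be sharp in higher codimension, and reported Zak's examples of arbitrary codimension with $\mu=(n-1)!$. (See the survey \cite{CZ} for the context and \cite{BM} for a recent application of \cite{Ll}.) We know of no earlier proof of the conjecture for $n\ge4$.

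There is also work on recognizing the degree of a hypersurface from local data. Fubini characterized quadrics of dimension at least two by a differential system of the third order (see \cite{Ls}). Under genericity assumptions, Landsberg \cite{Lc} characterized complete intersections of hypersurfaces of degrees at most $r$ by a system of order $2r+1$. Landsberg and Robles \cite{LR} studied the equations governing the variation of the schemes of osculating lines, and the stronger equations that hold on a hypersurface of a given degree.

In this paper we prove the conjecture and show that it reflects a large gap. Let $X$ be finitely ruled, of dimension $n\ge3$ and degree $D$. If $X$ is not a hypersurface of degree $n$, then
\begin{equation}\label{gap}
\mu\le\frac{n+1}{2}\,(n-1)!
\end{equation}
(Theorem \ref{main}). No assumption is made on the singularities of $X$ or on its scheme of lines. If all lines of the web are simple, we prove in addition (Theorem \ref{simplemain}) that
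\begin{equation}\label{degree}
\mu\le\frac{D}{D-n+1}\,(n-1)!,
\end{equation}
and that $\frac{n+1}{2}$ in (\ref{gap}) can be replaced by its integer part. For each $D$ with $n\le D\le2n-2$ we construct a hypersurface of degree $D$ whose web consists of exactly $\lfloor D/(D-n+1)\rfloor\,(n-1)!$ simple lines. Thus (\ref{gap}) is sharp for odd $n$, its version for simple lines is sharp for all $n$, and (\ref{degree}) is sharp whenever $D-n+1$ divides $n-1$.

Along the way we obtain a criterion of order $r+1$ for an analytic hypersurface of dimension $n\ge r$ to be algebraic of degree $r$. We also bound $\mu$ in codimension at least two.

The proofs rest on three observations.
\begin{itemize}
\item At a general point of a hypersurface, the schemes of osculating lines are smooth away from the lines lying on the hypersurface. This refines Theorem 2 of \cite{Ll}, and the proof is a variant of Landsberg's argument.
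\item The leading Taylor term of a polynomial restricted to the hypersurface has high multiplicity in the direction of each line of the web. Counting such terms along the flag of osculating schemes bounds the degree.
\item In degree $n+1$, each simple line meets a component of the singular locus of codimension one. With one exception, these components lie in a hyperplane.
\end{itemize}
The second step combines known ideas. Leading Taylor terms are the fundamental forms of \cite{GH,FH}. Orders of vanishing along covering curves were used to bound the degree of Fano manifolds in \cite{Na,Hw}. Counting sections along a flag is the principle behind Okounkov bodies \cite{LM}.

Throughout the paper the ground field is $\CC$ and $n\ge3$. A property holds at a general point if it holds outside a set of measure zero.

\section{Osculating lines of a hypersurface}\label{osculating}

Let $\ell\subset X\subset\PP^N$ be a line through a smooth point $x$ of $X$. The tangent spaces of $X$ at its smooth points on $\ell$ determine a subbundle $N_\ell$ of rank $n-1$ in the normal bundle $\OO_\ell(1)^{N-1}$ of $\ell$. The scheme of lines of $X$ through $x$ has the Zariski tangent space $H^0(N_\ell(-1))$ at $\ell$.

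\begin{definition}
The line $\ell$ is simple if $H^0(N_\ell(-1))=0$.
\end{definition}

On a smooth projective variety, the rational curves of bounded degree through a general point are free \cite[II.3.11]{Ko}. So if $X$ is smooth and $x$ is general, then $N_\ell$ is globally generated and the scheme of lines through $x$ is smooth. If this scheme is finite, all its lines are simple.

Now let $M\subset\CC^{n+1}$ be the graph $z=F(u)$ of a holomorphic function on a domain $U\subset\CC^n$. Write
$$F(u+ty)=\sum_{j\ge0}t^jF_j(u;y),$$
where $F_j$ is a form of degree $j$ in $y\in\CC^n$. Define subschemes of $\PP^{n-1}$ by
$$\Sigma_j(u)=\{F_2=\dots=F_j=0\},\qquad \Sigma_1(u)=\PP^{n-1},\qquad \Sigma(u)=\Sigma_\infty(u)=\bigcap_j\Sigma_j(u).$$
The scheme $\Sigma_j(u)$ parameterizes the lines meeting $M$ at $(u,F(u))$ with multiplicity at least $j+1$, and $\Sigma(u)$ those whose germs lie on $M$. We use the same letter for a nonzero vector and the corresponding projective point.

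For $2\le j\le\infty$ the set $\{(u,y):y\in\Sigma_j(u)\}$ is analytic, hence a countable union of complex manifolds. Apply Sard's theorem to their projections to $U$. We find that a general $u$ has the following property: for every $j$, every point of $\Sigma_j(u)$ extends to a local holomorphic section $u'\mapsto y(u')\in\Sigma_j(u')$. In this section and the next we fix such a point $u$ and omit it from the notation.

Put $\xi_j=d_yF_j$. Differentiation of $F(u+ty)$ and Euler's formula give
\begin{equation}\label{shift}
d_uF_j=\xi_{j+1},\qquad \xi_j(y)=jF_j .
\end{equation}

\begin{lemma}\label{smooth}
If $\xi_2,\dots,\xi_j$ are linearly dependent at a point $y\in\Sigma_j$, then $y\in\Sigma$. For each $y\in\Sigma$ there is an integer $a=a(y)$, $1\le a\le n$, such that $\xi_2,\dots,\xi_a$ is a basis of the span of all $\xi_i$, $i\ge2$.
\end{lemma}
{\it Proof:} Extend $y\in\Sigma_j$ to a local section and differentiate the identities $F_i(u';y(u'))=0$ in a direction $v$. By (\ref{shift}),
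$$\xi_{i+1}(v)+\xi_i(dy(v))=0,\qquad 2\le i\le j.$$
Since $v$ is arbitrary, every relation $\sum_{i=2}^jc_i\xi_i=0$ implies the shifted relation $\sum_{i=2}^jc_i\xi_{i+1}=0$.

Let $a\ge1$ be the least integer such that $\xi_{a+1}$ lies in the span $W$ of $\xi_2,\dots,\xi_a$. By assumption $a<j$. Shifting this relation repeatedly, we get $\xi_i\in W$ for $2\le i\le j+1$. All elements of $W$ vanish on $y$, so $(j+1)F_{j+1}=\xi_{j+1}(y)=0$. Thus $y\in\Sigma_{j+1}$. By induction $y\in\Sigma$, and $W$ contains all $\xi_i$ with $i\ge 2$.

If $y\in\Sigma$, then the $n$ covectors $\xi_2,\dots,\xi_{n+1}$ vanish on $y$ and are therefore dependent. So the above argument applies with $j=n+1$.
\hfill$\Box$\\

The Zariski tangent space of $\Sigma$ at $y$ has dimension $n-a(y)$. Hence the line $y$ is simple exactly when $a(y)=n$; for a non-algebraic $M$ we take this as the definition.

\begin{proposition}\label{flag}
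Suppose that $\Sigma$ is finite. Then:
\begin{enumerate}
\item for $j\le n$, the scheme $\Sigma_j$ is a complete intersection of dimension $n-j$ and degree $j!$, smooth outside $\Sigma$;
\item the surface $S=\Sigma_{n-2}$ is reduced and irreducible;
\item if all lines of $\Sigma$ are simple, the curve $\Gamma=\Sigma_{n-1}$ is smooth and irreducible;
\item $\sum_{y\in\Sigma}2^{\,n-a(y)}\le n!$.
\end{enumerate}
\end{proposition}
{\it Proof:} Each component of $\Sigma_j$ has dimension at least $n-j$. Outside the finite set $\Sigma$ the defining equations have independent differentials by Lemma \ref{smooth}. This proves the first claim.

Complete intersections of positive dimension are connected and Cohen--Macaulay. The surface $S$ has isolated singularities, so it is normal by Serre's criterion, and the second claim follows. If all lines are simple, $\Gamma$ is smooth also at the points of $\Sigma$, which gives the third claim.

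Finally, let $y\in\Sigma$ and $a=a(y)$. The germ of $\Sigma_a$ at $y$ is smooth of dimension $n-a$, and $F_{a+1},\dots,F_n$ vanish on it to order at least two at $y$. Hence $\Sigma_n$ has length at least $2^{n-a}$ at $y$. Its total length is $n!$.
\hfill$\Box$

\section{Degree of hypersurfaces with many lines}\label{count}

Let $h(k)$ be the dimension of the space of functions on $M$ obtained by restricting polynomials of degree at most $k$. If $M$ lies in an irreducible algebraic hypersurface of degree $D$, then
\begin{equation}\label{hilbert}
h(k)=D\frac{k^n}{n!}+O(k^{n-1}).
\end{equation}
Otherwise $h(k)=\binom{k+n+1}{n+1}$, and we set $D=\infty$. In both cases $D=\lim n!\,h(k)/k^n$.

\begin{lemma}\label{leading}
Let $\varphi\ne0$ be the restriction to $M$ of a polynomial of degree at most $k$. Let $\varphi_0$ be the lowest nonzero term of its Taylor series at $u$, and $d=\deg\varphi_0$. Then $\varphi_0$ vanishes to order at least $d-k$ at each point of $\Sigma$.
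\end{lemma}
{\it Proof:} We may assume that $d>k$. Extend $y\in\Sigma$ to a local section. For each $u'$ the function $t\mapsto\varphi(u'+ty(u'))$ is a polynomial of degree at most $k$. Its $(k+1)$st derivative at $t=0$ is therefore the zero function of $u'$. The Taylor term of degree $d-k-1$ of this function at $u$ is the $(k+1)$st derivative of $\varphi_0$ in the constant direction $y$. In coordinates with $y=(1,0,\dots,0)$, the form $\varphi_0$ thus has degree at most $k$ in the first variable. This is the claim.
\hfill$\Box$\\

Let $R_j$ be the polynomial ring in $y$ modulo $F_2,\dots,F_j$. Fix $r\ge1$ and a subset $T\subset\Sigma$ at whose points $\xi_2,\dots,\xi_r$ are independent. For $j\le r$ let $R_j(d,m)$ be the space of elements of degree $d$ in $R_j$ that vanish on $\Sigma_j$ to order at least $m$ at every point of $T$. It is zero for $d<0$, and there is no vanishing condition for $m\le0$. For an integer $k$ put
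$$\alpha_j(k)=\sum_d\dim R_j(d,d-k).$$
The leading terms of a finite-dimensional space of power series span a graded space of the same dimension. So Lemma \ref{leading} gives $h(k)\le\alpha_1(k)$.

Suppose that $G\in R_j$ has degree $e>0$ and order exactly $q$ at every point of $T$. Let $\overline{R_j(d,m)}$ be the image of $R_j(d,m)$ modulo $G$. Orders of vanishing add under multiplication at a smooth point. Hence the kernel of $R_j(d,m)\to\overline{R_j(d,m)}$ is $G\cdot R_j(d-e,m-q)$, and by iteration
\begin{equation}\label{step}
\dim R_j(d,m)\le\sum_{i\ge0}\dim\overline{R_j(d-ie,m-iq)}.
\end{equation}
For $j<r$ we can take $G=F_{j+1}$, $e=j+1$, $q=1$. This gives $\alpha_j(k)\le\sum_{i\ge0}\alpha_{j+1}(k-ij)$. Consequently
\begin{equation}\label{iterated}
h(k)\le\sum_{i_1,\dots,i_{r-1}\ge0}\alpha_r\bigl(k-i_1-2i_2-\dots-(r-1)i_{r-1}\bigr).
\end{equation}

The first application is a local criterion, which for $r=2$ is the classical characterization of quadrics.

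\begin{theorem}\label{local}
Let $2\le r\le n$. Suppose that at a general point of $M$ the scheme $\Sigma_r$ is reduced of dimension $n-r$ and that $F_{r+1}$ vanishes on it. Then $M$ lies in an irreducible algebraic hypersurface of degree $r$.
\end{theorem}
{\it Proof:} Let $T$ be the smooth locus of $\Sigma_r$. At its points $\xi_2,\dots,\xi_r$ are independent and $\xi_{r+1}$ lies in their span, so $T\subset\Sigma$ by Lemma \ref{smooth}. The ring $R_r$ is a generically reduced complete intersection, hence reduced. Therefore $R_r(d,m)=0$ for $m>0$, and $\alpha_r(k)$ is the dimension of the part of $R_r$ of degree at most $k$. The generating series of the right-hand side of (\ref{iterated}) is
$$\frac{\prod_{j=2}^r(1-s^j)}{(1-s)^{n+1}}\cdot\prod_{j=1}^{r-1}\frac1{1-s^j}=\frac{1-s^r}{(1-s)^{n+2}}.$$
This is the Hilbert series of a hypersurface of degree $r$, so $D\le r$. If $D<r$, then all lines of $\Sigma_D$ lie on the hypersurface. This gives $\dim\Sigma_r\ge n-D>n-r$, a contradiction.
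\hfill$\Box$\\

\noindent{\bf Remark 1.} If $\Sigma$ consists of $n!$ points, then $\Sigma_n=\Sigma$ is reduced by Proposition \ref{flag}. Thus Theorem \ref{local} with $r=n$ already proves Landsberg's conjecture for hypersurfaces.\\

In the rest of this section $\Sigma$ is a finite set of $\mu$ points. We take $r=n-2$ and
$$T=\{y\in\Sigma:\ a(y)\ge n-2\},\qquad\tau=\#T.$$
The surface $S=\Sigma_{n-2}$ is smooth at the points of $T$.

\begin{lemma}\label{volume}
Suppose that a form $G$ of degree $e$ cuts on $S$ a reduced irreducible curve $C$ with multiplicity exactly $q$ at every point of $T$, where $1\le q<e$. Put $b=e/q$. If $\tau>b\,(n-2)!$, then
\begin{equation}\label{vol}
D\le(n-2)\,\frac{b}{b-1}\cdot\frac{\tau}{\tau-b\,(n-2)!}.
\end{equation}
\end{lemma}
{\it Proof:} The curve $C$ has degree $c=e\,(n-2)!<q\tau$. The ring $R_{n-2}/(G)$ is a complete intersection, so it is the homogeneous coordinate ring of $C$. The scheme-theoretic preimage of $T$ on the normalization of $C$ is a divisor of degree $q\tau$. A line bundle of degree $\delta$ on a smooth irreducible curve has at most $(\delta+1)_+$ independent sections, where $t_+=\max(t,0)$. Hence for $d\ge0$
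$$\dim\overline{R_{n-2}(d,m)}\le(cd-q\tau m_++1)_+ .$$
Put $\beta(k)=\sum_{d\ge0}\bigl(cd-q\tau(d-k)_++1\bigr)_+$. Since $q\tau>c$, we have $\beta(k)=0$ for $k<0$. For $k\ge0$,
$$\beta(k)=\sum_{d=0}^k(cd+1)+\sum_{m\ge1}\bigl(ck-(q\tau-c)m+1\bigr)_+=\frac{c\,q\tau}{q\tau-c}\cdot\frac{k^2}2+O(k+1).$$
By (\ref{step}), $\alpha_{n-2}(k)\le\sum_{i\ge0}\beta(k-i(e-q))$. Substitute this into (\ref{iterated}). The result is a sum over $n-2$ indices with weights $1,\dots,n-3$ and $e-q$, and therefore
$$h(k)\le\frac1{(n-3)!\,(e-q)}\cdot\frac{c\,q\tau}{q\tau-c}\cdot\frac{k^n}{n!}+O(k^{n-1}).$$
The coefficient of $k^n/n!$ is the right-hand side of (\ref{vol}).
\hfill$\Box$

\begin{proposition}\label{simplebound}
If all lines of $\Sigma$ are simple and $\mu>(n-1)!$, then $M$ is algebraic and
$$D\le\frac{(n-1)\,\mu}{\mu-(n-1)!}.$$
\end{proposition}
{\it Proof:} Here $T=\Sigma$. By Proposition \ref{flag} we can apply Lemma \ref{volume} to $G=F_{n-1}$, with $q=1$ and $b=n-1$.
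\hfill$\Box$\\

When some lines are not simple, the curve $\Gamma$ may be singular or reducible. We then use another curve on $S$.

\begin{proposition}\label{high}
If $n+2\le D\le\infty$, then $\mu\le\frac{n+1}2(n-1)!$.
\end{proposition}
{\it Proof:} We first show that
\begin{equation}\label{tau}
\tau\le\frac{n+2}{3n-2}\,n!.
\end{equation}
This is clear if $\tau\le n\,(n-2)!$, because $3n-2\le(n+2)(n-1)$. Assume that $\tau>n\,(n-2)!$.

Blow up $S$ at the points of $T$. Let $E$ be the sum of the exceptional curves and $H$ the hyperplane class. The class $nH-E$ has degree $1$ on each exceptional curve. If $C\subset S$ is an irreducible curve, then one of $F_{n-1},F_n$ does not vanish identically on $C$, since $\Sigma_n$ is finite. Both forms vanish on $T$, so $\sum_{y\in T}\operatorname{mult}_yC\le n\deg C$. Thus $nH-E$ is nef. As $bH-E$ is ample for large $b$, it is ample for every rational $b>n$.

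Write such a number as $b=e/q$ with $eH-qE$ very ample. A general member of this linear system is reduced and irreducible and contains no exceptional curve. Its image in $S$ has multiplicity $q$ at each point of $T$. The image is cut out by a form of degree $e$, because $S$ is a complete intersection. So (\ref{vol}) holds for all rational $b>n$ close to $n$. In the limit $b\to n$ we get, with $\theta=\tau/n!$,
$$n+2\le D\le\frac{n(n-2)\,\theta}{(n-1)\theta-1}.$$
This inequality gives $(3n-2)\theta\le n+2$, which is (\ref{tau}).

By Proposition \ref{flag} we have $\tau+8(\mu-\tau)\le n!$. Therefore
$$\mu\le\frac{n!+7\tau}8\le\frac{5n+6}{12n-8}\,n!.$$
The right-hand side is at most $\frac{n+1}2(n-1)!$ if $n^2-4n-4\ge0$, that is, for $n\ge5$. For $n=3$ and $n=4$ it equals $9/2$ and $78/5$. Since $\mu$ is an integer, we get $\mu\le4$ and $\mu\le15$, as required.
\hfill$\Box$

\section{Finitely ruled hypersurfaces of degree $n+1$}\label{next}

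Let $X=\{f=0\}\subset\PP^{n+1}$ be a finitely ruled hypersurface of degree $D$. Fix a hyperplane $\Pi$, regarded as the hyperplane at infinity, and then a general point $x\in X$. The lines through $x$ correspond to the points $y\in\Pi\cong\PP^n$. Write
$$f(x+ty)=tf_1(y)+\dots+t^Df_D(y),\qquad f_D=f|_\Pi.$$
Near $x$ the polynomial $f$ is a unit times the equation of a graph. Hence $\Sigma_j=\{f_1=\dots=f_j=0\}$ as a scheme, and at a point $y\in\Sigma$ the differentials $df_1,\dots,df_D$ span a space of dimension $a(y)$.

\begin{lemma}\label{excess}
Let $0\le s\le D$, and let $B$ be a Zariski closed set of lines through $x$. Suppose that each line of $B$ either lies on $X$ or meets $X\setminus\{x\}$ with total multiplicity at least $s$. Then $\dim B\le D-s$.
\end{lemma}
{\it Proof:} On a line of $B\cap\{f_1=\dots=f_{D-s}=0\}$ the polynomial $f$ has more than $D$ zeros. So this intersection is contained in $\Sigma$ and is finite.
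\hfill$\Box$\\

The case $s=0$ shows that $D\ge n$. In the rest of the section $D=n+1$, and $Z$ denotes the union of the $(n-1)$-dimensional components of the singular locus of $X$.

\begin{lemma}\label{meets}
Every simple line through $x$ meets $Z$.
\end{lemma}
{\it Proof:} Let $\ell$ be such a line. Extend it to a local section as in Section \ref{osculating}, and restrict this section to a small $(n-1)$-dimensional slice $P\subset X$ through $x$, transverse to $\ell$. We obtain a family of lines with an evaluation map $\varepsilon:P\times\PP^1\to X$. It gives $n-1$ sections of $N_\ell$ that are independent at $x$. As $H^0(N_\ell(-1))=0$, they are independent at every point of $\ell$. After shrinking $P$, the map $\varepsilon$ is therefore an immersion.

A line in the smooth locus of $X$ has a normal bundle of degree $n-(n+1)=-1$. Such a bundle is not trivial, so every line of the family meets $\operatorname{Sing}X$. Thus $\varepsilon^{-1}(\operatorname{Sing}X)$ maps properly onto $P$, and it has dimension at least $n-1$ at some point of the fiber over $x$. Since $\varepsilon$ is an immersion, the image of this point lies in $Z$.
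\hfill$\Box$

\begin{lemma}\label{double}
Either $Z$ lies in a hyperplane, or in suitable homogeneous coordinates $Z=Z_1\cup Z_2\cup Z_3$, where $Z_i=\{x_j=x_k=0\}$ for $\{i,j,k\}=\{1,2,3\}$, and
\begin{equation}\label{steiner}
f=x_1x_2x_3A+x_2^2x_3^2B_1+x_1^2x_3^2B_2+x_1^2x_2^2B_3 .
\end{equation}
Here $A$ is a form of degree $n-2$ and the $B_i$ are nonzero forms of degree $n-3$.
\end{lemma}
{\it Proof:} Suppose that the join of two components of $Z$, equal or not, is $\PP^{n+1}$. A general joining line then meets $Z$ in a finite set, so the closure of the family of joining lines is irreducible of dimension $2n-2$. Its members through $x$ form a set of dimension at least $(2n-1)-(n+1)=n-2$. On a joining line, $f$ vanishes on twice an effective divisor of degree two supported on $Z$. This property passes to limits. We obtain a contradiction with Lemma \ref{excess} for $s=4$.

By Terracini's lemma, any two projective tangent spaces of $Z$ at smooth points therefore lie in a common hyperplane. In the dual space they form a set of pairwise intersecting lines, and such lines are concurrent or coplanar. If they are concurrent, $Z$ lies in a hyperplane.

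If they are coplanar, all tangent spaces contain a linear space $L$ of codimension three. The projection from $L$ to $\PP^2$ has zero differential on each component of $Z$. So each component is the closure of the fiber over a point of $\PP^2$. If these points are collinear, $Z$ again lies in a hyperplane. Otherwise we choose coordinates in which $L=\{x_1=x_2=x_3=0\}$ and three of the components are $Z_1,Z_2,Z_3$. Each monomial of $f$ has degree at least two in every pair $x_j,x_k$, which gives (\ref{steiner}). We have $B_i\ne0$, because $x_i$ does not divide $f$.

The lines joining $x$ to $L$ form a set of dimension $n-2$. By Lemma \ref{excess}, the multiplicity of $X$ along $L$ is less than four, so $A|_L\ne0$. If $Z$ had a fourth component, then the part $x_1x_2x_3\,A|_L$ of $f$ of lowest degree in $x_1,x_2,x_3$ would be singular along it. This is impossible, since the plane cubic $x_1x_2x_3=0$ has only three singular points.
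\hfill$\Box$

\begin{proposition}\label{low}
A finitely ruled hypersurface of degree $n+1$ has $\mu\le\frac{n+1}2(n-1)!$. If all lines through a general point are simple, then $\mu\le\lfloor\frac{n+1}2\rfloor(n-1)!$.
\end{proposition}
{\it Proof:} We consider the two cases of Lemma \ref{double}.

\smallskip
{\it Case 1: $Z$ lies in a hyperplane.} (This includes $Z=\emptyset$.) Take this hyperplane as $\Pi$. We claim that the scheme
$$\Theta=\{f_1=\dots=f_{n-1}=f_{n+1}=0\}\subset\Pi$$
is finite. Its points with $f_n=0$ lie in $\Sigma$. To treat the other points, let $x$ vary in $\CC^{n+1}$ and put $f_0=f(x)$. As in (\ref{shift}), $d_xf_j=d_yf_{j+1}$. Let $\Delta\subset\CC^{n+1}\times\Pi$ be the set where $f_0=\dots=f_{n-1}=0$ and $d_yf_1,\dots,d_yf_n$ are independent. Then $\Delta$ is smooth of dimension $n+1$, and $\Delta\to\Pi$ is a submersion. So the preimage of $X\cap\Pi$ in $\Delta$ has dimension at most $n$, and its fiber over a general $x\in X$ is finite.

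This fiber contains every $y\in\Theta$ with $f_n(y)\ne0$. Indeed, $d_yf_1,\dots,d_yf_{n-1}$ are independent at such a point by Proposition \ref{flag}, and they vanish on the vector $y$, whereas $d_yf_n$ does not. The claim follows, and $\Theta$ has length $(n+1)(n-1)!$.

Let $y\in\Sigma$. If the line $y$ is not simple, then all $df_j$ together span a space of dimension less than $n$. If it is simple, then $y\in Z$ by Lemma \ref{meets}, and $df_{n+1}=0$ at $y$. In both cases $\Theta$ has length at least two at $y$. Hence $2\mu\le(n+1)(n-1)!$.

Now suppose that all lines are simple and $\mu>0$. Let $g$ be the reduced equation of $Z$ in $\Pi$. Then $g^2$ divides $f_{n+1}$, so $\deg g\le\lfloor\frac{n+1}2\rfloor$. The set $\Sigma$ lies in the finite scheme $\{f_1=\dots=f_{n-1}=g=0\}$, whose length is $(n-1)!\deg g$.

\smallskip
{\it Case 2: $f$ has the form (\ref{steiner}).} Rescale the coordinates so that $x_1=x_2=x_3=1$ at $x$. The line $y$ meets the hyperplane $x_i=0$ at the point $P_i=y-y_ix$. Put $G_i(y)=B_i(P_i)$, a form of degree $n-3$. On the surface $S=\{f_1=\dots=f_{n-2}=0\}$, the two expressions for $f(P_i)$ give
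\begin{equation}\label{vander}
y_i^2f_{n-1}-y_if_n+f_{n+1}=(y_j-y_i)^2(y_k-y_i)^2G_i .
\end{equation}
A line $y\in S$ meets $X$ at $x$ with multiplicity at least $n-1$, so it lies on $X$ as soon as $f$ has three further zeros on it. There are three possibilities.
\begin{enumerate}
\item $y_1=y_2=y_3$. The line meets $L$, where $X$ has multiplicity at least three. It lies on $X$.
\item $y_j=y_k\ne y_i$. The line meets the double locus $Z_i$ at $P_j=P_k$. It lies on $X$ if and only if $G_i(y)=0$.
\item $y_1,y_2,y_3$ are distinct. By (\ref{vander}), the scheme $\Sigma$ coincides near $y$ with $S\cap\{G_1=G_2=G_3=0\}$. The line misses $Z$. If it lies on $X$, it is not simple by Lemma \ref{meets}, so this scheme has length at least two at $y$.
\end{enumerate}
In particular, each of the sets
$$S\cap\{y_1=y_2=y_3\},\qquad S\cap\{y_j=y_k,\ G_i=0\},\qquad S\cap\{G_1=G_2=G_3=0\}$$
is contained in $\Sigma$ and hence is finite. Two general linear combinations of the $G_i$ therefore cut a finite scheme on $S$. (For $n=3$ the $G_i$ are nonzero constants, and only the first set is nonempty.) As $\deg S=(n-2)!$, B\'ezout's theorem gives
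$$\mu\le\Bigl(1+3(n-3)+\frac{(n-3)^2}2\Bigr)(n-2)!=\frac{n^2-7}2\,(n-2)!<\frac{n+1}2\,(n-1)!.$$

Finally, a line of the first kind always exists, since two linear forms have a common zero on $S$. Along it the partial derivatives of $f$ are binary forms of degree $n$ with a common double root. They span a space of dimension at most $n-1$, so $a(y)<n$. Thus Case 2 does not occur if all lines are simple.
\hfill$\Box$

\section{Examples with many lines}\label{examples}

\begin{theorem}\label{sharp}
Let $s\ge2$ and $w\ge1$ satisfy $sw\le n-1$. Let $g,p_0,\dots,p_s$ be general forms on $\PP^{n+1}$ with $\deg g=w+1$ and $\deg p_i=n-1-iw$. Then
\begin{equation}\label{example}
X=\Bigl\{\sum_{i=0}^sp_i\,g^i\,x_0^{s-i}=0\Bigr\}
\end{equation}
is an irreducible hypersurface of degree $n-1+s$. It contains exactly $(w+1)(n-1)!$ lines through a general point, and all of them are simple.
\end{theorem}
{\it Proof:} Consider the $\PP^1$-bundle over $\PP^{n+1}$ with fiber coordinates $\zeta,\eta$ of classes $E$ and $wH+E$, where $H$ is the hyperplane class. Its anticanonical class is $(n+2+w)H+2E$. Define $Y$ in this bundle by
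\begin{equation}\label{Y}
x_0\eta=g\zeta,\qquad \Phi:=\sum_{i=0}^sp_i\eta^i\zeta^{s-i}=0 .
\end{equation}
Up to the choice of the coordinate $x_0$, these are general members of the base point free systems $|(w+1)H+E|$ and $|(n-1)H+sE|$. By Bertini's theorem $Y$ is smooth and irreducible. By adjunction,
$$-K_Y=2H-(s-1)E .$$

The first equation in (\ref{Y}) defines the blow-up of $\PP^{n+1}$ along $\{x_0=g=0\}$. Outside this center, $Y$ projects isomorphically onto the scheme (\ref{example}). Hence $X$ is reduced and irreducible. The divisor $Y\cap\{x_0=g=0\}$ is irreducible, again by Bertini's theorem. The map $Y\to\PP^{n+1}$ fails to be an immersion only at those points of this divisor where $\Phi$ has a multiple zero along the fiber. On a general fiber over the center the zeros of $\Phi$ are simple, so these points form a set $Y'$ of codimension at least two in $Y$.

A line of $X$ through a general point $x$ lifts to a smooth rational curve $C\subset Y$ with $H\cdot C=1$ and $E\cdot C\ge0$. This curve is free, and its normal bundle has degree $-K_Y\cdot C-2=-(s-1)E\cdot C$. Therefore $E\cdot C=0$ and $N_{C/Y}$ is trivial.

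Such a curve is given by a line $x+ty$, the value $\zeta=1$, and a polynomial $\eta(t)$ of degree at most $w$, subject to (\ref{Y}). As $x_0\ne0$ at $x$, the first equation expresses the coefficient of $t^j$ in $\eta$ as a form of degree $j$ in $y$, and it leaves one condition of degree $w+1$. The second equation gives conditions of degrees $1,\dots,n-1$. These $n$ conditions define in $\PP^n$ the scheme of such curves through the given point. Its tangent spaces $H^0(N_{C/Y}(-1))$ vanish. By B\'ezout's theorem it consists of $(w+1)(n-1)!$ reduced points.

The curves with trivial normal bundle form an $(n-1)$-dimensional family with \'etale evaluation map. Those meeting $Y'$ depend on at most $n-2$ parameters, so none of them passes through a general point. Thus $N_\ell\cong N_{C/Y}$ for each line $\ell$ through $x$, and $\ell$ is simple.
\hfill$\Box$\\

\noindent{\bf Remark 2.} For $n<D\le2n-2$ take $s=D-n+1$ and $w=\lfloor(n-1)/s\rfloor$. Then $\mu=\lfloor D/(D-n+1)\rfloor(n-1)!$. For $D=n$ the same value is attained by a smooth hypersurface, whose free lines have trivial normal bundles. For $w=1$ and $s=n-1$, the variety $Y$ is a smooth complete intersection of type $(2,n-1)$ in $\PP^{n+2}$, and $\mu(Y)=2(n-1)!$.

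\section{Landsberg's conjecture for finitely ruled varieties}\label{conjecture}

Since $n!>\frac{n+1}2(n-1)!$, Landsberg's conjecture is a special case of the next theorem.

\begin{theorem}\label{main}
Let $X\subset\PP^N$ be a finitely ruled variety of dimension $n\ge3$. If $\mu(X)>\frac{n+1}2(n-1)!$, then $X$ is a hypersurface of degree $n$ in a linear subspace $\PP^{n+1}$. For odd $n$ this threshold is optimal.
\end{theorem}

To reduce to hypersurfaces we must know that a general projection creates no new lines through a general point. We state this as a lemma and postpone its proof to the end of the section.

\begin{lemma}\label{projection}
Let $X\subset\PP^N$, $N>n+1$, be finitely ruled, and let $X'\subset\PP^{n+1}$ be its general linear projection. Then the lines of $X$ through a general point correspond bijectively to the lines of $X'$ through its image, and simple lines correspond to simple lines.
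\end{lemma}

\noindent{\it Proof of Theorem \ref{main}:} Let $X'$ be a general projection of $X$ to $\PP^{n+1}$, with $X'=X$ if $N=n+1$. The map $X\to X'$ is finite and birational, and $X'$ has the same degree $D$ as $X$. By Lemma \ref{projection}, $X'$ is finitely ruled with the same number $\mu$. Lemma \ref{excess} gives $D\ge n$, while Propositions \ref{high} and \ref{low} exclude $D>n$. Thus $D=n$.

It remains to show that a finitely ruled variety of degree $n$ spans only a $\PP^{n+1}$. Apply Lemma \ref{excess} with $s=2$ to the lines joining a general point of $X'$ to $\operatorname{Sing}X'$. We get $\dim\operatorname{Sing}X'\le n-2$. So the hypersurface $X'$ is normal, and $X\to X'$ is an isomorphism. Hence $h^0(X,\OO(1))=h^0(X',\OO(1))=n+2$, as required.

For odd $n$, Theorem \ref{sharp} with $s=2$ and $w=(n-1)/2$ gives a hypersurface of degree $n+1$ with $\mu=\frac{n+1}2(n-1)!$.
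\hfill$\Box$

\begin{theorem}\label{simplemain}
Let $X$ be a finitely ruled variety of dimension $n\ge3$ and degree $D$, all of whose lines through a general point are simple. Then $D\ge n$ and
$$\mu(X)\le\frac D{D-n+1}\,(n-1)!.$$
This bound is attained whenever $D-n+1$ divides $n-1$. If $X$ is not a hypersurface of degree $n$, then $\mu(X)\le\lfloor\frac{n+1}2\rfloor(n-1)!$, and this bound is attained for every $n$.
\end{theorem}
{\it Proof:} Pass to $X'$ as above; again $D\ge n$. The first inequality is trivial if $\mu\le(n-1)!$, and otherwise it is equivalent to the inequality of Proposition \ref{simplebound}.

If $X$ is not a hypersurface of degree $n$, then $D>n$ by the second paragraph of the preceding proof. For $D=n+1$ we apply Proposition \ref{low}. For $D\ge n+2$ we have
$$\frac D{D-n+1}\le\frac{n+2}3\le\Bigl\lfloor\frac{n+1}2\Bigr\rfloor .$$
Both claims of sharpness follow from Remark 2.
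\hfill$\Box$

\begin{corollary}
If a finitely ruled variety $X$ of dimension $n\ge3$ does not lie in a $\PP^{n+1}$, then $\mu(X)\le2n\,(n-2)!$. If its lines through a general point are simple, then $\mu(X)\le2(n-1)!$, and this is sharp.
\end{corollary}
{\it Proof:} The quadrics of the second fundamental form of $X$ vanish on $\Sigma$, and they include the form $F_2$ of the projection $X'$. By Proposition \ref{flag} the quadric $\Sigma_2$ has finitely many singular points, so $F_2$ has rank at least two.

We use two classical facts about a general point (see \cite{GH}). The derivatives of the cubics of the third fundamental form belong to the second one. If the third form vanishes, then $X$ lies in its second osculating space. A nonzero cubic whose derivatives are all proportional is a cube of a linear form, so its derivatives have rank at most one. Hence, if $F_2$ spanned the second fundamental form, $X$ would lie in a $\PP^{n+1}$.

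So some quadric $Q$, not proportional to $F_2$, vanishes on $\Sigma$. It belongs neither to the ideal of $S$ nor to that of $\Gamma$. As $S$ is integral, $Q$ cuts on it a curve of degree $2(n-2)!$. A general form of degree $n$ in the ideal $(F_{n-1},F_n)$ meets this curve in a finite set containing $\Sigma$, which gives the first bound. If the lines are simple, then $\Gamma$ is integral and $\mu\le2\deg\Gamma=2(n-1)!$. Equality holds for the complete intersection in Remark 2.
\hfill$\Box$

\begin{corollary}
Let $X$ be an irreducible projective variety of dimension $n$. Suppose that its lines through a general point $x$ form a $p$-dimensional subset of $\PP(T_xX)$, whose $p$-dimensional components have total degree $\delta$. If $r=n-p\ge3$ and $\delta>\frac{r+1}2(r-1)!$, then $X$ is a hypersurface of degree $r$ in its linear span.
\end{corollary}
{\it Proof:} A general linear section of $X$ of codimension $p$ is an irreducible finitely ruled variety of dimension $r$ with $\mu=\delta$. It has the same degree as $X$, and the same codimension in its span. Apply Theorem \ref{main}.
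\hfill$\Box$\\

\noindent{\bf Remark 3.} Theorem \ref{main} also holds for a connected analytic hypersurface with finitely many, but more than $\frac{n+1}2(n-1)!$, lines through a general point. Indeed, such a hypersurface is algebraic by Proposition \ref{high}.\\

\noindent{\bf Remark 4.} For even $n$ our examples of degree $n+1$ have $\mu=n!/2$. If non-simple lines are allowed, we do not know whether a variety of degree greater than $n$ can have $n!/2<\mu\le\frac{n+1}2(n-1)!$. Nor do we know whether (\ref{degree}) holds in that generality.\\

\noindent{\it Proof of Lemma \ref{projection}:} Let $\widehat X\subset\CC^{N+1}$ be the cone over $X$. Consider the pairs $(\pi,x)$, where $\pi:\CC^{N+1}\to\CC^{n+2}$ is a linear surjection whose kernel meets $\widehat X$ only at the origin, and $x$ is a smooth point of $\widehat X\setminus\{0\}$ at which $\pi$ is an immersion. The image of the germ $(X,x)$ is a smooth germ of a hypersurface, depending holomorphically on the pair. By Sard's theorem, as in Section \ref{osculating}, for a general pair every line of this germ through $\pi(x)$ extends to a holomorphic family of such lines over the nearby pairs.

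Write such a line as $v_0+tv_1$, where $v_0=\pi(x)$, and lift it to a curve $\Psi(t)$ on $\widehat X$:
$$\pi\Psi(t)=v_0+tv_1,\qquad\Psi(0)=x .$$
Let $\xi(t)$ be a nowhere zero holomorphic covector annihilating $\pi(T_{\Psi(t)}\widehat X)$. Differentiate the last identity along a variation $(\dot\pi,\dot x)$ of the pair and apply $\xi(t)$. This gives
\begin{equation}\label{variation}
\xi(t)\bigl(\dot\pi\Psi(t)\bigr)=\xi(t)(\dot v_0+t\dot v_1).
\end{equation}
Let $W$ and $V$ be the spaces of functions of $t$ spanned by the components of $\xi$ and of $\Psi$.

First take $\dot\pi=0$. Then $\dot v_0$ runs over the kernel of $\xi(0)$, and (\ref{variation}) shows that every element of $W$ vanishing at $t=0$ lies in $tW$. Hence $\dim(W+tW)\le\dim W+1$.

Next let $\dot\pi$ be arbitrary. Then (\ref{variation}) shows that the product of any element of $W$ and any element of $V$ lies in $W+tW$. The nonzero elements of $W$ have $\dim W$ different orders at $t=0$, and similarly for $V$. So the products have at least $\dim W+\dim V-1$ different orders. It follows that $\dim V\le2$. Thus $\Psi$ parameterizes an arc of a line of $X$, and every line of the image germ through $\pi(x)$ comes from a line of $X$ through $x$. Conversely, distinct lines through $x$ have distinct images, since $\pi$ is an immersion at $x$. For a general pair the image germ is the whole germ of $X'$, because $X\to X'$ is finite and birational.

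Finally, let $\ell$ be one of the finitely many lines through $x$. The projective tangent spaces of $X$ along $\ell$, together with their limits, sweep out a variety of dimension at most $n+1$. A general center of projection has codimension $n+2$ and misses this variety. Then $\pi$ maps $N_\ell$ isomorphically onto $N_{\pi(\ell)}$, so $\ell$ is simple if and only if $\pi(\ell)$ is simple. By Fubini's theorem, all these properties of a general pair hold for a general $\pi$ and then a general $x$.
\hfill$\Box$

\end{document}
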